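\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt,heightrounded]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\gr}{\operatorname{gr}}

\title[Rational orthoschemes]{On Schl\"afli's conjecture and scissors congruence of rational orthoschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schl\"afli's conjecture predicts which spherical orthoschemes with rational dihedral angles have rational volume. We prove its scissors congruence form in dimensions three and five: an irreducible orthoscheme with rational angles is scissors congruent to a rational multiple of the sphere exactly when the reflections in its facets generate a finite group. There are ten such orthoschemes in dimension three and two in dimension five.

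In higher odd dimensions we obtain the same conclusion if a flag of links is also assumed to have this property. The main ingredient in dimension five is an inequality between the volumes of three truncated hyperbolic orthoschemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational orthoschemes and a conjecture of Schl\"afli}
A simplex in the unit sphere $\Sph^d$ is an \emph{orthoscheme} if its facets can be numbered from $1$ to $d+1$ so that facets with nonconsecutive numbers are perpendicular. It is determined by the remaining dihedral angles $\alpha_1,\dots,\alpha_d$, and we denote it by $O(\alpha_1,\dots,\alpha_d)$. If $\alpha_j=\pi/p_j$, the sequence $\{p_1,\dots,p_d\}$ is its \emph{symbol}. We call a simplex \emph{rational} if its dihedral angles lie in $\pi\Q$. An orthoscheme is \emph{irreducible} if none of the $\alpha_j$ equals $\pi/2$.

The volume of an orthoscheme was introduced as a function of the angles by Schl\"afli \cite{Sch50}. In $\Sph^3$ it is a combination of dilogarithms \cite{Cox35}, and there is no evident reason for it to lie in $\pi^2\Q$ when the angles are rational. There is one obvious exception. If the reflections in the facets generate a finite group, then both the orthoscheme and the sphere are unions of congruent chambers.

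Schl\"afli's conjecture says that an irreducible rational orthoscheme in $\Sph^3$ has volume in $\pi^2\Q$ only for this reason. We refer to \cite[\S 1]{KR20}, where it is listed as an open problem and traced to a statement of Schl\"afli that also covers higher dimensions. It is phrased there in terms of Coxeter orthoschemes; to these one has to add the orthoschemes of the regular star polytopes, whose groups are finite as well.

The conjecture has a geometric part and a transcendental part. Let $\mathcal P(\Sph^d)$ be the scissors congruence group. It is generated by the isometry classes of spherical polytopes, with a relation $[P]=[P_1]+[P_2]$ for each dissection of $P$ into $P_1$ and $P_2$. We say that $P$ is \emph{commensurable with the sphere} if
\[
k[P]=l[\Sph^d]\quad\text{for some positive integers }k,l.
\]
The geometric part asks for all rational orthoschemes with this property. We answer this question in the first two odd dimensions in which it is nontrivial.

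\begin{theorem}\label{TheoremMain}
Let $O$ be an irreducible rational orthoscheme in $\Sph^3$ or in $\Sph^5$. The following conditions are equivalent.
\begin{enumerate}
\item $O$ is commensurable with the sphere.
\item The reflections in the facets of $O$ generate a finite group.
\item After replacing obtuse angles by their supplements, and possibly reversing the order, the symbol of $O$ is one of
\begin{gather*}
\{3,3,3\},\quad \{4,3,3\},\quad \{3,4,3\},\quad \{5,3,3\},\quad \{\tfrac52,3,3\},\\
\{5,3,\tfrac52\},\quad \{3,5,\tfrac52\},\quad \{3,\tfrac52,5\},\quad \{\tfrac52,5,\tfrac52\},\quad \{5,\tfrac52,5\},\\
\{3,3,3,3,3\},\quad \{4,3,3,3,3\}.
\end{gather*}
\end{enumerate}
\end{theorem}

Up to duality, these are the symbols of the convex and star regular polytopes in $\R^4$ and $\R^6$, see \cite{Cox73}. Both the parity of the dimension and irreducibility matter. Every rational triangle is commensurable with $\Sph^2$, and its orthogonal join with a point is commensurable with $\Sph^3$.

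We do not address the transcendental part, and we do not prove that any volume is irrational. In dimension three the remaining step is an instance of Hilbert's third problem for $\Sph^3$. A rational tetrahedron has zero Dehn invariant. So, if the volume and the Dehn invariant determine elements of $\mathcal P(\Sph^3)$ up to torsion, Theorem \ref{TheoremMain} gives Schl\"afli's conjecture for volumes.

\subsection{Orthoschemes and simplices of higher dimension}
For $d\geq 7$ we can prove the analogue of Theorem \ref{TheoremMain} only under an additional hypothesis. The link of the face of $O(\alpha_1,\dots,\alpha_d)$ cut out by the first $j+1$ facets is the orthoscheme $O(\alpha_1,\dots,\alpha_j)$.

\begin{theorem}\label{TheoremFlag}
Let $d\geq3$ be odd and let $O(\alpha_1,\dots,\alpha_d)$ be irreducible and rational. Its reflection group is finite if and only if $O(\alpha_1,\dots,\alpha_j)$ is commensurable with $\Sph^j$ for $j=3,5,\dots,d$.
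\end{theorem}

For general simplices no such criterion should be expected: Kolpakov and Robins \cite{KR20} found many families of rational tetrahedra with rational volume. A short equidistribution argument shows that rational simplices commensurable with the sphere are nevertheless rare.

\begin{theorem}\label{TheoremSparse}
For every odd $d\geq 3$ there is a finite set of nonzero integer vectors $(k_{ij})_{i<j}$ with the following property. If a rational simplex in $\Sph^d$ with dihedral angles $\alpha_{ij}$ is commensurable with the sphere, then $\sum k_{ij}\alpha_{ij}\in2\pi\mathbb Z$ for one of these vectors.
\end{theorem}

\subsection{Galois conjugation and the work of Dupont and Sah}
Cheeger and Simons \cite{CS85} asked whether every rational tetrahedron in $\Sph^3$ has volume in $\pi^2\Q$. The work closest to ours is that of Dupont and Sah on this question \cite{DS00}, see also \cite[Chapter 11]{Dup01}. They related it to Hilbert's third problem and showed that some rational tetrahedra are not scissors congruent to a lune. We take from them the idea of applying an automorphism of $\CC$ that turns a spherical simplex into a hyperbolic one. In higher dimensions this idea can be carried out with Goncharov's Hodge structures of simplices \cite{Gon99}.

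To pass from examples to a classification, one has to deal with every conjugate that can occur. Most of them are not hyperbolic simplices. Their vertices and edges may lie outside the absolute, and from dimension five on the signature need not be Lorentzian. We describe such conjugates by configurations of vectors in the plane. In Lorentzian signature this description is due to Bavard and Ghys \cite{BG92}, and the resulting polytopes are those of Im Hof \cite{ImH90}. For arbitrary quadratic forms, together with the description of faces and links by subconfigurations, it is given by Rudenko \cite[\S 6.2]{Rud20}.

\subsection{On the proof of Theorem \ref{TheoremMain}}
If the reflection group is infinite, some Galois conjugate of the Gram matrix of $O$ is indefinite. When this conjugate is Lorentzian, we find a scissors congruence invariant whose value on $O$ is the hyperbolic volume of a space of convex polygons, and hence is not zero. This settles dimension three.

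In dimension five all indefinite conjugates may have signature $(4,2)$. In this case we use the Dehn invariant. After conjugation, it gives the number
\[
\ell_1V_1-\ell_2V_2+\ell_3V_3,
\]
where the $\ell_j$ are hyperbolic lengths and the $V_j$ are volumes of truncated hyperbolic orthoschemes. We prove that this number is always positive (Theorem \ref{TheoremInequality}). To compare the three volumes, we deform the Gram matrix to a one-parameter family of singular matrices. Each member of the family defines a polytope in $\mathbb H^4$, and the divergence theorem bounds one of its facets in terms of two others.

\subsection{Contents}
In \S\ref{SectionInvariants} we construct the two invariants. In \S\ref{SectionLorentzian} we compute the first of them for Lorentzian orthoschemes and prove a growth estimate for three-dimensional volumes. The inequality in signature $(4,2)$ is proved in \S\ref{SectionInequality}. Theorems \ref{TheoremMain}--\ref{TheoremSparse} are deduced in \S\ref{SectionClassification}.

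\section{Conjugate volumes of spherical polytopes}\label{SectionInvariants}

\subsection{Hodge--Tate structures of simplices}
For a symmetric matrix $G$ and a set of indices $I$, we denote the principal submatrix by $G_I$ and its Schur complement by $G/G_I$. We call $G$ \emph{generic} if all its principal minors are nonzero. The Gram matrix of a simplex always means the Gram matrix of inward normals to its facets.

Let $G$ be a generic complex symmetric matrix of size $n=2m$, and let $\delta$ be a square root of $\det G$. Let $Q\subset\PP^{n-1}$ be the quadric $t^{T}G^{-1}t=0$ and let $M$ be the union of the coordinate hyperplanes. Put
\begin{gather*}
H(G)=H^{n-1}(\PP^{n-1}\setminus Q,\,M\setminus Q;\,\Q),\\
\omega=\frac{r_m}{\pi^m\delta}\cdot
\frac{\sum_j(-1)^{j-1}t_j\,dt_1\wedge\dots\wedge\widehat{dt_j}\wedge\dots\wedge dt_n}{(t^TG^{-1}t)^m},
\end{gather*}
where $r_m\in\Q^\times$ is a normalizing constant.

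An $m$-framing of a Hodge--Tate structure consists of a rational vector in $\gr^W_{2m}$ and a rational functional on $\gr^W_0$. Framed structures are considered up to the equivalence generated by morphisms that preserve framings. The classes form a graded $\Q$-algebra $\mathcal H$ under direct sum and tensor product. We use the following results of \cite[\S 3, Theorem 3.11 and its proof]{Gon99}; see also \cite[\S 5.2]{Bro13}.

\begin{theorem}[Goncharov]\label{TheoremGoncharov}
For suitable constants $r_m$ the following holds.
\begin{enumerate}
\item $H(G)$ is a Hodge--Tate structure with weights $0,2,\dots,2m$. The class of $\omega$ lies in $F^m$ and projects to a rational generator of $\gr^W_{2m}$. The class of the standard simplex in $H_{n-1}(\PP^{n-1},M)$ generates the dual of $\gr^W_0$. Denote the resulting framed class by $h(G,\delta)\in\mathcal H$.
\item For $0<k<m$ the dual of $\gr^W_{2k}$ has a basis $(f_I)$ indexed by the sets $I$ with $2m-2k$ elements. Up to a Tate twist and a rational factor, $H(G)$ framed by $\omega$ and $f_I$ is equivalent to $h(G_I,\sqrt{\det G_I})$.
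\item For a basis $e_1,\dots,e_n$ of $\CC^n$ whose Gram matrix $G$ with respect to the standard form is generic, put $h[e_1,\dots,e_n]=h(G,\det(e_1,\dots,e_n))$. For dependent vectors put $h[e_1,\dots,e_n]=0$. If all subsets of the nonzero vectors $e_0,\dots,e_n$ span nondegenerate subspaces, then
\[
\sum_{j=0}^n(-1)^jh[e_0,\dots,\widehat{e_j},\dots,e_n]=0.
\]
\item For $G$ and $G'$ of even size, $h(G\oplus G',\delta\delta')=h(G,\delta)\,h(G',\delta')$.
\end{enumerate}
\end{theorem}

It is clear from the definition that $h(G,\delta)$ is unchanged by a simultaneous permutation of rows and columns, and that for an invertible diagonal matrix $A$
\begin{equation}\label{FormulaSigns}
h(G,-\delta)=-h(G,\delta),\qquad h(AGA,\delta\det A)=h(G,\delta).
\end{equation}

\subsection{The single-valued period}
The complexification of a Hodge--Tate structure is the direct sum of the subspaces $I^k=F^k\cap W_{2k}$, and $I^k$ projects isomorphically onto $\gr^W_{2k}\otimes\CC$. Given an $m$-framing $(v,f)$, lift $v$ to $I^m$, take the complex conjugate of the lift, and apply $f$ to its component in $I^0$. The decomposition and complex conjugation are compatible with morphisms and tensor products, so we obtain a ring homomorphism
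\[
\sv\colon\mathcal H\longrightarrow\CC .
\]
This is the single-valued period, see \cite{Bro17}. We write $\sv(G,\delta)$ for $\sv(h(G,\delta))$.

\begin{lemma}\label{LemmaPeriod}
Let $G$ be a generic real symmetric matrix of size $2m$.
\begin{enumerate}
\item If $G$ is positive definite, then $\sv(G,\delta)=0$.
\item If $G$ is the Gram matrix of a compact hyperbolic simplex $S$, then
\[
\sv\bigl(G,i\sqrt{|\det G|}\bigr)=i\kappa_m\Vol(S),
\]
where $\kappa_m$ is a nonzero real constant.
\item If $G=G'\oplus G''$, where $G'$ has odd size or is nonempty and positive definite, then $\sv(G,\delta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $m$. In both cases the proper principal submatrices of $G$ are positive definite and the standard simplex $\Delta$ is disjoint from $Q$. The class $\omega$ is the lift of the framing vector to $I^m$. By Theorem \ref{TheoremGoncharov}(2) and induction, the components of $\overline\omega$ in $I^k$ vanish for $0<k<m$. Thus $\overline\omega-\omega\in I^0$, and pairing with $\Delta$ gives
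\[
\sv(G,\delta)=-2i\operatorname{Im}\int_\Delta\omega .
\]
In case (1) the integral is real. In case (2) the restriction of $\omega$ to $\Delta$ is the hyperbolic volume form multiplied by a nonzero imaginary constant that depends only on $m$.

In (3), if $G'$ has odd size, apply \eqref{FormulaSigns} with $A=(-1)\oplus 1$. Otherwise use (1) and Theorem \ref{TheoremGoncharov}(4).
\end{proof}

\subsection{Two invariants of scissors congruence}
A function on polyhedral cones is a \emph{valuation} if it depends linearly on their indicator functions.

\begin{lemma}\label{LemmaValuation}
Let $K$ be a subfield of $\R$ and let $\langle\cdot,\cdot\rangle$ be an anisotropic symmetric form on $K^{2m}$ with matrix $G_0$. Fix an embedding $\sigma\colon K\to\CC$ and a square root $\delta_0$ of $\sigma(\det G_0)$. There is a valuation $\Phi$ on the polyhedral cones in $\R^{2m}$ defined over $K$ that vanishes on cones of lower dimension and on cones containing a line, and such that
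\[
\Phi\bigl(\{v:\langle v,e_j\rangle\geq0\text{ for all }j\}\bigr)
=\sv\bigl(\sigma G,\ \sigma(|\det(e_1,\dots,e_{2m})|)\,\delta_0\bigr)
\]
for every basis $e_1,\dots,e_{2m}$ of $K^{2m}$ with Gram matrix $G$.
\end{lemma}

\begin{proof}
Put $n=2m$. The Steinberg module of $K^n$ is generated by the apartment classes $[e_1,\dots,e_n]$. The defining relations say that the symbol of dependent vectors is zero and that $\sum_j(-1)^j[e_0,\dots,\widehat{e_j},\dots,e_n]=0$, see \cite{LS76}. As the form is anisotropic, all subspaces of $K^n$ are nondegenerate. By Theorem \ref{TheoremGoncharov}(3), the rule
\[
[e_1,\dots,e_n]\longmapsto\sv\bigl(\sigma G,\sigma(\det(e_1,\dots,e_n))\,\delta_0\bigr)
\]
defines a homomorphism from the Steinberg module to $\CC$.

Now send a cone to the signed sum, over its complete flags of faces, of the flags of subspaces orthogonal to these faces. This is the standard valuation with values in the Steinberg module \cite[Chapters 2 and 3]{Dup01}. It vanishes on cones of lower dimension and on cones containing a line. It takes the simplicial cone in the statement to $[e_1,\dots,e_n]$ multiplied by the sign of the determinant. The composition of the two maps is $\Phi$.
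\end{proof}

Let $\sigma$ be an automorphism of $\CC$. Apply the lemma to $K=\R$, the standard form and $\delta_0=1$. The value of the resulting valuation $\Phi_\sigma$ on a spherical simplex with Gram matrix $G$ is $\sv(\sigma G,\sigma\sqrt{\det G})$. This depends only on the isometry class of the simplex, so we get a homomorphism
\[
\Phi_\sigma\colon\mathcal P(\Sph^{2m-1})\longrightarrow\CC .
\]
It vanishes on lunes, that is, on suspensions of polytopes of lower dimension.

The Dehn invariant of a polytope in $\Sph^5$ has a component $\sum_e[e]\otimes[\operatorname{link}(e)]$. Here $e$ runs over the edges and the links are taken in $\mathcal P(\Sph^3)$ modulo lunes. This component depends only on the scissors congruence class, see \cite{Sah79} or \cite[Chapter 7]{Dup01}. Hence the formula
\[
W_\sigma(S)=\sum_e\Phi_\sigma(e)\,\Phi_\sigma(\operatorname{link}(e))
\]
for simplices $S$ defines a homomorphism $W_\sigma\colon\mathcal P(\Sph^5)\to\CC$. If $S$ has Gram matrix $G$, the edge lying on the four facets in $I$ has Gram matrix $G/G_I$, and its link has Gram matrix $G_I$.

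The sphere is a union of orthants, and both invariants vanish on an orthant by Lemma \ref{LemmaPeriod}(1). We obtain the following.

\begin{corollary}\label{CorollaryObstruction}
If a polytope $P\subseteq\Sph^{2m-1}$ is commensurable with the sphere, then $\Phi_\sigma(P)=0$ for all $\sigma$. If $m=3$, then also $W_\sigma(P)=0$.
\end{corollary}

\section{Lorentzian orthoschemes and convex polygons}\label{SectionLorentzian}

\subsection{Jacobi matrices and vectors in the plane}\label{SectionPolygons}
For positive numbers $c_1,\dots,c_{n-1}$, let $J=J(c_1,\dots,c_{n-1})$ be the symmetric tridiagonal matrix with ones on the diagonal and $-c_1,\dots,-c_{n-1}$ next to it. Denote by $D_{ab}$ its principal minor on the interval $[a,b]=\{a,\dots,b\}$. We call $J$ \emph{Lorentzian} if it has signature $(n-1,1)$. In this subsection we recall the construction of \cite{BG92} and \cite[\S 6.2]{Rud20} in a form adapted to Gram matrices.

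Put $c_0=c_n=1$. Choose $w_0,w_1\in\R^2$ with $\det(w_0,w_1)=1$, and define $w_2,\dots,w_{n+1}$ by
\begin{equation}\label{FormulaRecurrence}
-c_{j-1}w_{j-1}+w_j-c_jw_{j+1}=0\qquad(1\leq j\leq n).
\end{equation}
Induction gives
\begin{equation}\label{FormulaMinors}
c_j\det(w_j,w_{j+1})=1,\qquad D_{ab}=c_{a-1}c_a\cdots c_b\det(w_{a-1},w_{b+1}).
\end{equation}
So the direction of $w_{j+1}$ is obtained from that of $w_j$ by a counterclockwise rotation through an angle in $(0,\pi)$. The submatrix $J_{[a,b]}$ corresponds to the subsequence $w_{a-1},\dots,w_{b+1}$, up to positive factors and an orientation-preserving linear map.

Assume that all the minors $D_{ab}$ are nonzero, so that no two of the $w_j$ are proportional. The number of negative eigenvalues of $J$ is the number of sign changes in $1,D_{11},\dots,D_{1n}$. By \eqref{FormulaMinors}, $J$ is Lorentzian exactly when the total rotation from $w_0$ to $w_{n+1}$ lies between $\pi$ and $2\pi$.

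Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, equipped with the form $\langle\cdot,\cdot\rangle$ whose matrix is $J$. Put $t_j(v)=\langle v,e_j\rangle$ for $1\leq j\leq n$. Define two more linear functions $t_0=\langle\cdot,e_0\rangle$ and $t_{n+1}=\langle\cdot,e_{n+1}\rangle$ by the condition
\[
\sum_{j=0}^{n+1}t_j(v)\,w_j=0 .
\]
This identifies $\R^n$ with the space of closed polygons with consecutive sides $t_jw_j$. By \eqref{FormulaRecurrence}, for $1\leq k\leq n$ the only nonzero coordinates of $e_k$ are
\[
(t_{k-1},t_k,t_{k+1})=(-c_{k-1},1,-c_k).
\]
Therefore
\begin{equation}\label{FormulaOrthogonality}
\langle e_j,e_k\rangle=0\quad\text{unless }j-k\equiv0,\pm1\pmod{n+2}.
\end{equation}
Moreover,
\begin{equation}\label{FormulaArea}
\langle v,v'\rangle=-\sum_{j<l}t_j(v)\,t_l(v')\det(w_j,w_l).
\end{equation}
Indeed, for $v'=e_k$ the vector $\sum_{l>j}t_l(v')w_l$ equals $c_{k-1}w_{k-1}$ if $j=k-1$, equals $-c_kw_{k+1}$ if $j=k$, and vanishes otherwise. So the right-hand side of \eqref{FormulaArea} is $t_k(v)$.

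By \eqref{FormulaArea}, the number $-\langle v,v\rangle$ is twice the signed area of the polygon. Suppose that $J$ is Lorentzian. Then $w_0,\dots,w_{n+1},w_0$ make one full turn in steps smaller than $\pi$. Hence the cone
\[
C^+=\{v:t_0(v)\geq0,\dots,t_{n+1}(v)\geq0\}
\]
has nonempty interior, and its nonzero elements are convex polygons of positive area. It follows that
\[
B(J)=C^+\cap\{v:\langle v,v\rangle=-1\}
\]
is a compact polytope of positive volume in $\mathbb H^{n-1}$. Up to isometry, it depends only on the cyclic sequence of the directions of the $w_j$. If $t_j=0$ is a facet, this facet is the polytope of the sequence with $w_j$ deleted.

\subsection{The period of a Lorentzian orthoscheme}

\begin{proposition}\label{PropositionLorentzian}
Let $J=J(c_1,\dots,c_{2m-1})$ be Lorentzian, and anisotropic over a subfield $K\subseteq\R$ containing its entries. Then
\[
\sv\bigl(J,i\sqrt{|\det J|}\bigr)=i\kappa_m\Vol B(J)\neq0 .
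\]
\end{proposition}

\begin{proof}
Put $n=2m$. Anisotropy implies that $J$ is generic. Let $\Phi$ be the valuation of Lemma \ref{LemmaValuation} for $G_0=J$, the inclusion $K\subseteq\CC$ and $\delta_0=i\sqrt{|\det J|}$. On a simplicial cone with Gram matrix $G$ it takes the value $\sv(G,i\sqrt{|\det G|})$. Triangulating $C^+$ without new edges and using Lemma \ref{LemmaPeriod}(2), we get
\[
\Phi(C^+)=i\kappa_m\Vol B(J).
\]

For $0\leq j<k\leq n+1$, let $C_{jk}$ be the simplicial cone given by $t_l\geq0$ for $l\neq j,k$. The left-hand side in the proposition is $\Phi(C_{0,n+1})$. Put $\xi=w_0+w_{n+1}$ and consider the polyhedron
\[
\Bigl\{t\in\R_{\geq0}^{n+2}:\ \sum t_lw_l=\xi\Bigr\}.
\]
It is simple and its recession cone is $C^+$. Its vertices correspond to the pairs $j<k$ such that $\xi$ is a positive combination of $w_j$ and $w_k$, and the tangent cone at such a vertex is $C_{jk}$. So the normal fan is a subdivision of the polar of $C^+$ into the polars of these cones. Polarity acts linearly on indicator functions \cite[Chapter IV]{Bar02} and takes cones of lower dimension to cones containing a line. Thus $\Phi(C^+)=\sum\Phi(C_{jk})$, the sum being taken over the vertices.

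The pair $(0,n+1)$ occurs in this sum. Every other pair that occurs is nonadjacent in the cyclic order, and removing it leaves two nonempty arcs of indices. By \eqref{FormulaOrthogonality}, the Gram matrix of $C_{jk}$ is then a direct sum of two blocks. It is Lorentzian, so one of the blocks is positive definite, and $\Phi(C_{jk})=0$ by Lemma \ref{LemmaPeriod}(3). Hence $\Phi(C^+)=\Phi(C_{0,n+1})$.
\end{proof}

\subsection{Volumes in dimension three}
Let $a=\cos\alpha$, $b=\cos\beta$, $c=\cos\gamma$ with $\alpha,\beta,\gamma\in(0,\pi/2)$, and suppose that
\[
D=\det J(a,b,c)=\sin^2\alpha\sin^2\gamma-\cos^2\beta<0 .
\]
The polytope $B(J(a,b,c))$ is the hyperbolic orthoscheme with these angles, in which any vertex lying outside the absolute is cut off by its polar plane \cite{BG92}. Kellerhals \cite{Kel89} showed that its volume is given by Lobachevsky's formula
\begin{equation}\label{FormulaLobachevsky}
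\begin{split}
V(a,b,c)=\tfrac14\bigl(&\Lambda(\alpha+\theta)-\Lambda(\alpha-\theta)+\Lambda(\gamma+\theta)-\Lambda(\gamma-\theta)\\
&+\Lambda(\tfrac\pi2+\beta-\theta)+\Lambda(\tfrac\pi2-\beta-\theta)+2\Lambda(\tfrac\pi2-\theta)\bigr).
\end{split}
\end{equation}
Here $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ and $\theta=\arctan(\sqrt{|D|}/(ac))$. We use \eqref{FormulaLobachevsky} to define $V$ as a continuous function on the whole region $D<0$. It is symmetric in $a$ and $c$. Its derivative is given by Schl\"afli's formula \cite{Kel89}:
\begin{equation}\label{FormulaSchlafli}
\frac{\partial V}{\partial\gamma}=-\frac12E\Bigl(\frac{\cos\alpha\sin\gamma}{\sqrt{|D|}}\Bigr),
\qquad E(x)=\frac12\log\Bigl|\frac{1+x}{1-x}\Bigr|,
\end{equation}
wherever the argument of $E$ is different from $1$. In particular, $V$ increases with $c$ and with $a$. We will need a lower bound for the rate of increase.

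\begin{lemma}\label{LemmaGrowth}
Fix $a,b\in(0,1)$ with $a^2+b^2>1$, and put $\lambda(c)=c/\sqrt{|D|}$. Then $V(a,b,c)/\sqrt{\lambda(c)}$ is a nondecreasing function of $c$ for $\sqrt{1-b^2}\leq c<1$.
\end{lemma}

\begin{proof}
Put $N=\sqrt{a^2+b^2-1}$. Then $-D=b^2\cos^2\gamma+N^2\sin^2\gamma$, which is positive for all $\gamma$. Define $\psi\in(0,\pi/2)$ by
\[
\cos\psi=\frac{b\cos\gamma}{\sqrt{|D|}}=b\lambda,\qquad\sin\psi=\frac{N\sin\gamma}{\sqrt{|D|}} .
\]
We have $\tan\gamma=(b/N)\tan\psi$ and $b>N$, so $\gamma'(\psi)$ is positive and decreasing. The argument of $E$ in \eqref{FormulaSchlafli} equals $\mu\sin\psi$, where $\mu=a/N>1$. It is less than $1$ exactly when $c>\sqrt{1-b^2}$, and we assume this from now on.

If $\gamma\to\pi/2$, then $\theta\to\pi/2$, and $V\to0$ by \eqref{FormulaLobachevsky}. Therefore
\[
V=\frac12\int_\psi^{\pi/2}E(\mu\sin\chi)\,\gamma'(\chi)\,d\chi
\leq\frac{\gamma'(\psi)}2\int_\psi^{\pi/2}E(\mu\sin\chi)\,d\chi .
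\]
We have to show that $V/\sqrt{\cos\psi}$ does not increase with $\psi$. This means that $V\leq\gamma'(\psi)E(\mu\sin\psi)\cot\psi$. So it is enough to prove
\begin{equation}\label{FormulaIntegralBound}
\int_\psi^{\pi/2}E(\mu\sin\chi)\,d\chi\leq2E(\mu\sin\psi)\cot\psi
\qquad\text{for }1\leq\mu<\frac1{\sin\psi}.
\end{equation}

The right-hand side increases with $\mu$. The left-hand side is continuous in $\mu$. For $\mu>1$ put $x_0=\sqrt{1-\mu^{-2}}<\cos\psi$ and substitute $x=\cos\chi$. The derivative of the left-hand side in $\mu$ is the principal value
\[
\mathrm{p.v.}\int_0^{\cos\psi}\frac{dx}{\mu^2(x^2-x_0^2)}
=\frac1{2\mu^2x_0}\log\frac{\cos\psi-x_0}{\cos\psi+x_0}<0 .
\]
Thus it suffices to check \eqref{FormulaIntegralBound} for $\mu=1$. Put $\sin\psi=\tanh s$ and $\sin\chi=\tanh t$. Then the left-hand side is
\[
\int_s^\infty\frac{t\,dt}{\cosh t}\leq2(1+s)e^{-s}\leq\frac{2s}{\sinh s},
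\]
where the last inequality is equivalent to $\tanh s\leq s$. The last expression is the right-hand side of \eqref{FormulaIntegralBound}.
\end{proof}

\section{An inequality for orthoschemes of signature $(4,2)$}\label{SectionInequality}

\subsection{The statement}\label{SectionStatement}
Throughout this section $c_1,\dots,c_5\in(0,1)$, and the matrix $J=J(c_1,\dots,c_5)$ is generic of signature $(4,2)$.

The submatrices on $\{1,2,4,5\}$ and $\{2,3,5,6\}$ are positive definite. Hence the submatrix on a proper subinterval of $[1,6]$ has at most one negative eigenvalue. The submatrix on $[1,3]$ is indefinite, since otherwise the submatrix on $\{1,2,3,5,6\}$ would be positive definite. The same holds for $[4,6]$. It follows that
\begin{equation}\label{FormulaSignsOfMinors}
D_{14},\,D_{15},\,D_{26},\,D_{36}<0,\qquad D_{16}>0 .
\end{equation}
The submatrix on $[2,5]$ is positive definite if $D_{25}>0$ and Lorentzian if $D_{25}<0$.

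Let $I_1=[1,4]$, $I_2=[2,5]$, $I_3=[3,6]$. Suppose that $J_{I_j}$ is Lorentzian, which is always so for $j=1,3$. Each diagonal entry of the $2\times2$ matrix $J/J_{I_j}$ is either $1$ or a quotient of two negative minors, and its determinant is negative. After rescaling it to have unit diagonal, we can write its off-diagonal entry as $\pm\cosh\ell_j$ with $\ell_j>0$. We also put
\[
V_j=V(c_j,c_{j+1},c_{j+2}).
\]

\begin{theorem}\label{TheoremInequality}
If $D_{25}<0$, then $\ell_2V_2<\ell_1V_1+\ell_3V_3$.
\end{theorem}

We assume that $D_{25}<0$ for the rest of the section. Put
\[
p=\frac{D_{24}}{D_{25}},\qquad q=\frac{D_{35}}{D_{25}},\qquad r=-\frac{c_2c_3c_4}{D_{25}}>0 .
\]
The corner entries of the inverse of $J_{I_2}$ are $q$, $-r$, $-r$, $p$. By Jacobi's identity,
\begin{equation}\label{FormulaJacobi}
pq-r^2=D_{34}/D_{25}<0 .
\end{equation}
Define $x$ and $y$ by $c_1^{-2}=x+q$ and $c_5^{-2}=r^2/y+p$. Then
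\begin{equation}\label{FormulaSchur}
J/J_{I_2}=\begin{pmatrix}1-qc_1^2&c_1c_5r\\ c_1c_5r&1-pc_5^2\end{pmatrix}
=\begin{pmatrix}c_1^2x&c_1c_5r\\ c_1c_5r&c_5^2r^2/y\end{pmatrix},
\end{equation}
so $0<x<y$. From \eqref{FormulaJacobi}, \eqref{FormulaSchur} and the expansions $D_{14}=D_{24}-c_1^2D_{34}$ and $D_{36}=D_{35}-c_5^2D_{34}$ we get
\begin{equation}\label{FormulaFourMinors}
\begin{aligned}
D_{15}&=D_{25}\,c_1^2x,& D_{14}&=D_{25}\,c_1^2(r^2+px),\\
D_{26}&=D_{25}\,c_5^2r^2/y,& D_{36}&=D_{25}\,c_5^2r^2(y+q)/y .
\end{aligned}
\end{equation}
Since $\cosh^2\ell_1=c_5^2D_{14}/D_{15}$ and $\cosh^2\ell_3=c_1^2D_{36}/D_{26}$, this gives
\begin{equation}\label{FormulaLengths}
\cosh^2\ell_1=\frac{y(r^2+px)}{x(r^2+py)},\qquad
\cosh^2\ell_2=\frac yx,\qquad
\cosh^2\ell_3=\frac{y+q}{x+q}.
\end{equation}
We have $(r^2+px)(y+q)-(r^2+py)(x+q)=(y-x)(r^2-pq)>0$, and therefore
\begin{equation}\label{FormulaPythagoras}
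\cosh\ell_1\cosh\ell_3>\cosh\ell_2 .
\end{equation}

\subsection{A family of four-dimensional polytopes}
For $\tau\in[x,y]$ put
\[
c_1(\tau)=(\tau+q)^{-1/2}\leq c_1,\qquad c_5(\tau)=(r^2/\tau+p)^{-1/2}\leq c_5,
\]
and let $J(\tau)=J(c_1(\tau),c_2,c_3,c_4,c_5(\tau))$. Formulas \eqref{FormulaSchur} and \eqref{FormulaFourMinors} hold for $J(\tau)$ with both $x$ and $y$ replaced by $\tau$. Hence $J(\tau)$ has rank five and signature $(4,1)$, and its submatrices on $[1,5]$, $[1,4]$ and $[3,6]$ are Lorentzian. Put
\[
V_1(\tau)=V(c_1(\tau),c_2,c_3)\leq V_1(x)=V_1,\qquad
V_3(\tau)=V(c_3,c_4,c_5(\tau))\leq V_3(y)=V_3,
\]
and
\[
k_1(\tau)=\sqrt{1-pc_5(\tau)^2}=\frac r{\sqrt{r^2+p\tau}},\qquad
k_3(\tau)=\sqrt{1-qc_1(\tau)^2}=\sqrt{\frac\tau{\tau+q}} .
\]
In this notation \eqref{FormulaLengths} gives
\begin{equation}\label{FormulaTanh}
\frac{\tanh\ell_1}{\tanh\ell_2}=k_1(x),\quad
\frac{\cosh\ell_1}{\cosh\ell_2}=\frac{k_1(y)}{k_1(x)},\quad
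\frac{\tanh\ell_3}{\tanh\ell_2}=k_3(y),\quad
\frac{\cosh\ell_3}{\cosh\ell_2}=\frac{k_3(x)}{k_3(y)}.
\end{equation}

\begin{lemma}\label{LemmaFacets}
For all $\tau\in[x,y]$ we have
\[
V_2\leq k_1(\tau)V_1(\tau)+k_3(\tau)V_3(\tau),
\]
and the inequality is strict for all but finitely many $\tau$.
\end{lemma}

\begin{proof}
For $2\leq b\leq5$ the minor of $J(\tau)$ on $[1,b]$ equals $D_{2b}-c_1(\tau)^2D_{3b}$, where $D_{32}=1$. It vanishes for at most one $\tau$. By continuity, it suffices to prove the strict inequality when none of these minors vanishes.

Let $w_0,\dots,w_7$ be the vectors attached to $J(\tau)$ by \eqref{FormulaRecurrence}. The vectors $w_0,\dots,w_6$ define a compact polytope $B=B(J(\tau)_{[1,5]})$ in $\mathbb H^4$. The total rotation from $w_0$ to $w_6$ lies between $\pi$ and $2\pi$, and $\det J(\tau)=0$. So $w_7$ is a positive multiple of $w_0$, by \eqref{FormulaMinors}.

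Let $F_j$ be the face $t_j=0$ of $B$. The faces $F_0$, $F_6$ and $F_1$ are the polytopes of the sequences $(w_1,\dots,w_6)$, $(w_0,\dots,w_5)$ and $(w_2,\dots,w_7)$. Thus they are facets, with volumes $V_2$, $V_1(\tau)$ and $V_3(\tau)$ respectively.

Let $\nu_j$ be the inward unit normal to the facet $F_j$. Realize $J(\tau)$ as the Gram matrix of the basis $e_1,\dots,e_5$ of $\R^5$ together with a sixth unit vector $e$. Then $\nu_1=e_1$ and $\nu_6=\pm e$, while $\nu_0$ spans the orthogonal complement of $e_2,\dots,e_5$. The squared lengths of the projections of $e_1$ and $e$ to this line are the diagonal entries of $J(\tau)/J_{I_2}$. Hence
\[
|\langle\nu_0,\nu_1\rangle|=k_3(\tau),\qquad|\langle\nu_0,\nu_6\rangle|=k_1(\tau).
\]

The function $f(v)=\langle v,\nu_0\rangle$ on $\mathbb H^4$ has Laplacian $4f$ and is positive inside $B$. Its outward normal derivative along $F_j$ is the constant $-\langle\nu_0,\nu_j\rangle$. The divergence theorem and \eqref{FormulaOrthogonality} give
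\[
0<4\int_Bf=-V_2-\langle\nu_0,\nu_6\rangle V_1(\tau)-\langle\nu_0,\nu_1\rangle V_3(\tau),
\]
which proves the lemma.
\end{proof}

\subsection{A concavity lemma}
Define a function $\varphi$ on $(0,\infty)$ by
\[
\varphi(\log\cosh\ell)=\ell\coth\ell .
\]
It is increasing, and $e^{-u}\varphi(u)$, which equals $\ell/\sinh\ell$, is decreasing.

\begin{lemma}\label{LemmaConcavity}
For $u_0>0$ the function $\Psi(\eta)=(1-e^{-3\eta/2})\,\varphi(u_0+\eta)$ is strictly concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put $u=u_0+\eta$, $z=e^{-2u}$ and $\rho=e^{-3\eta/2}$, so that $z<\rho$. Differentiation gives $(1-z)\varphi'=1-z\varphi$. With $g=2\varphi-3\varphi'$ it follows that
\[
(1-z)\varphi''=zg,\qquad(1-z)g=(2+z)\varphi-3 .
\]
As $1-z=\tanh^2\ell$, we have
\[
\varphi=\sum_{k\geq0}\frac{(1-z)^k}{2k+1}\geq\sum_{k\geq0}\frac{(1-z)^k}{3^k}=\frac3{2+z},
\]
so $g\geq0$. Therefore
\[
\Psi''=\rho\Bigl(3\varphi'-\frac94\varphi\Bigr)+(1-\rho)\varphi''
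=-\frac{\rho\varphi}4-\frac{\rho-z}{1-z}\,g<0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{TheoremInequality}}
The numbers $p$ and $q$ are nonzero because $J$ is generic. Reversing the order of $c_1,\dots,c_5$ exchanges $p$ with $q$, $\tau$ with $r^2/\tau$, and the subscripts $1$ and $3$ of $\ell$, $V$ and $k$. So there are two cases to consider.

\medskip
\noindent\textbf{Case 1: $q<0$.} For $0\leq s\leq\ell_2$ put
\[
\tau(s)=\frac y{\cosh^2s},\qquad\widetilde\tau(s)=x\cosh^2(\ell_2-s).
\]
Both numbers lie in $[x,y]$, and $\widetilde\tau(s)\leq\tau(s)$ because $\cosh s\cosh(\ell_2-s)\leq\cosh\ell_2$. A direct computation shows that
\[
k_1(\tau(s))=\frac d{ds}\operatorname{arsinh}\bigl(k_1(y)\sinh s\bigr),\qquad
k_3(\widetilde\tau(s))=-\frac d{ds}\operatorname{arsinh}\bigl(k_3(x)\sinh(\ell_2-s)\bigr).
\]
By \eqref{FormulaTanh}, $\sinh\ell_1=k_1(y)\sinh\ell_2$ and $\sinh\ell_3=k_3(x)\sinh\ell_2$. So the integrals of these two functions over $[0,\ell_2]$ are $\ell_1$ and $\ell_3$.

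Since $q<0$, the function $k_3$ is decreasing, so $k_3(\tau(s))\leq k_3(\widetilde\tau(s))$. By Lemma \ref{LemmaFacets}, for almost all $s$
\[
V_2<k_1(\tau(s))V_1+k_3(\widetilde\tau(s))V_3 .
\]
Integrating over $[0,\ell_2]$, we obtain the theorem.

\medskip
\noindent\textbf{Case 2: $p>0$ and $q>0$.} Now $k_1$ is decreasing and $k_3$ is increasing. Put
\[
u_j=\log\cosh\ell_j,\qquad\varphi_j=\varphi(u_j),\qquad\eta_j=u_2-u_j,\qquad\rho_j=e^{-3\eta_j/2}.
\]
By \eqref{FormulaTanh}, $k_1(y)=e^{-\eta_1}k_1(x)$ and $k_3(x)=e^{-\eta_3}k_3(y)$, so $\eta_1,\eta_3>0$.

We apply Lemma \ref{LemmaGrowth} with $(a,b,c)=(c_3,c_4,c_5(\tau))$. The inequality $c_3^2+c_4^2>1$ holds because $q>0$. The inequality $c_4^2+c_5(\tau)^2\geq1$ holds because otherwise $J(\tau)$ would be positive definite on $\{1,2,4,5,6\}$. By \eqref{FormulaFourMinors}, the parameter $\lambda$ of the lemma equals $k_3(\tau)/(r\sqrt{|D_{25}|})$. Hence $V_3(x)\leq e^{-\eta_3/2}V_3$, and by symmetry $V_1(y)\leq e^{-\eta_1/2}V_1$.

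Put $X=k_1(x)V_1/V_2$ and $Y=k_3(y)V_3/V_2$. Lemma \ref{LemmaFacets} for $\tau=x$ and for $\tau=y$ now gives
\begin{equation}\label{FormulaTwoBounds}
X+\rho_3Y\geq1,\qquad\rho_1X+Y\geq1 .
\end{equation}
By \eqref{FormulaTanh}, the assertion of the theorem is equivalent to $\varphi_1X+\varphi_3Y>\varphi_2$.

The monotonicity properties of $\varphi$ imply that $\varphi_1\geq e^{-\eta_1}\varphi_2\geq\rho_1\varphi_3$, and in the same way $\varphi_3\geq\rho_3\varphi_1$. Multiply the first inequality in \eqref{FormulaTwoBounds} by $\varphi_1-\rho_1\varphi_3$, the second by $\varphi_3-\rho_3\varphi_1$, and add. We get
\[
(1-\rho_1\rho_3)(\varphi_1X+\varphi_3Y)\geq(1-\rho_3)\varphi_1+(1-\rho_1)\varphi_3 .
\]
The number $u_0=u_1+u_3-u_2$ is positive by \eqref{FormulaPythagoras}, and
\[
u_1=u_0+\eta_3,\qquad u_3=u_0+\eta_1,\qquad u_2=u_0+\eta_1+\eta_3 .
\]
So the right-hand side above is $\Psi(\eta_3)+\Psi(\eta_1)$, with $\Psi$ as in Lemma \ref{LemmaConcavity}. Since $\Psi$ is strictly concave and $\Psi(0)=0$,
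\[
\Psi(\eta_3)+\Psi(\eta_1)>\Psi(\eta_1+\eta_3)=(1-\rho_1\rho_3)\varphi_2 .
\]
This completes the proof of Theorem \ref{TheoremInequality}.\qed

\section{Classification of rational orthoschemes}\label{SectionClassification}

\subsection{Conjugates of the Gram matrix}
Let $O=O(\alpha_1,\dots,\alpha_d)$ be irreducible and rational, with $d\geq3$ odd. Let $G$ be the Gram matrix of its unit normals. For an automorphism $\sigma$ of $\CC$, the numbers $\sigma(\cos\alpha_j)$ are real, and $c_j=|\sigma(\cos\alpha_j)|$ lies in $(0,1)$. There is a diagonal matrix $A$ with entries $\pm1$ such that
\[
J_\sigma:=A(\sigma G)A=J(c_1,\dots,c_d).
\]
As $G$ is positive definite, $J_\sigma$ is anisotropic over $\Q(c_1,\dots,c_d)$. In particular, it is generic. The next lemma is classical.

\begin{lemma}\label{LemmaFinite}
The reflection group of $O$ is finite if and only if $J_\sigma$ is positive definite for every $\sigma$. For $d=3$ and $d=5$ this happens exactly for the symbols listed in Theorem \ref{TheoremMain}.
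\end{lemma}

\begin{proof}
In the basis of unit normals, the matrices of the group have entries in the ring of integers of a number field. If all $J_\sigma$ are positive definite, then all conjugates of these entries are bounded, and the group is finite. Conversely, each conjugate of a finite group preserves a positive definite form. Since no $c_j$ vanishes, a symmetric form invariant under the conjugate reflections is proportional to $\sigma G$. So $\sigma G$ is positive definite.

To obtain the list, we change the signs of some normals so that all $\alpha_j$ become acute. This does not affect the group. Suppose that the group is finite. Any three consecutive reflections generate a group of type $A_3$, $B_3$ or $H_3$, so the entries of the symbol lie in $\{3,4,5,\frac52\}$. Galois conjugation either fixes all the entries or interchanges $5$ and $\frac52$.

The minors of order three are positive for both conjugates exactly when each pair of consecutive entries is, up to order, one of
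\[
(3,3),\quad(3,4),\quad(3,5),\quad(3,\tfrac52),\quad(5,\tfrac52).
\]
For $d=3$ it remains to impose $\sin\alpha_1\sin\alpha_3>\cos\alpha_2$ on both conjugates, which leaves the ten symbols in the list. For $d=5$ the group is of type $A_6$, $B_6$, $D_6$ or $E_6$, so all entries are $3$ or $4$. The symbol is then a linear Coxeter diagram of finite type, that is, $A_6$ or $B_6$.
\end{proof}

\begin{proposition}\label{PropositionObstruction}
Suppose that for some $\sigma$ the matrix $J_\sigma$ is Lorentzian, or that $d=5$ and $J_\sigma$ has signature $(4,2)$. Then $O$ is not commensurable with the sphere.
\end{proposition}

\begin{proof}
Write $J=J_\sigma$. If $J$ is Lorentzian, then by \eqref{FormulaSigns} and Proposition \ref{PropositionLorentzian}
\[
\Phi_\sigma(O)=\pm\sv\bigl(J,i\sqrt{|\det J|}\bigr)\neq0,
\]
and we apply Corollary \ref{CorollaryObstruction}.

Let $J$ have signature $(4,2)$. By \eqref{FormulaSigns}, we have $W_\sigma(O)=\pm\sum_{|I|=4}T_I$, where
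\[
T_I=\sv(J_I,\varepsilon_I)\,\sv\bigl(J/J_I,\sqrt{\det J}/\varepsilon_I\bigr)
\]
and $\varepsilon_I$ is a square root of $\det J_I$. The product does not depend on the choice of $\varepsilon_I$. The sign in front of the sum is $\det A\cdot\sigma(\sqrt{\det G})/\sqrt{\det J}$.

If $I$ is not an interval, then $J_I$ has a direct summand of size one or two. Such a summand is positive definite, so $T_I=0$ by Lemma \ref{LemmaPeriod}(3). This leaves the intervals $I_1,I_2,I_3$ of \S\ref{SectionStatement}.

Suppose that $J_{I_j}$ is Lorentzian, and take $\varepsilon_{I_j}=i\sqrt{|\det J_{I_j}|}$. The first factor of $T_{I_j}$ is $i\kappa_2V_j$, by Proposition \ref{PropositionLorentzian}. In the second factor, the square root of the determinant is a negative multiple of $i$. For $j=1$ and $j=3$ the off-diagonal entry of $J/J_{I_j}$ is $-c_5$ and $-c_1$ respectively. So $J/J_{I_j}$ is a Gram matrix of a hyperbolic segment of length $\ell_j$, and the second factor is $-i\kappa_1\ell_j$. For $j=2$ the off-diagonal entry is positive by \eqref{FormulaSchur}, so the second factor is $i\kappa_1\ell_2$ by \eqref{FormulaSigns}. If $J_{I_2}$ is positive definite, then $T_{I_2}=0$. Altogether,
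\[
W_\sigma(O)=\pm\kappa_1\kappa_2\cdot
\begin{cases}
\ell_1V_1+\ell_3V_3&\text{if }D_{25}>0,\\
\ell_1V_1-\ell_2V_2+\ell_3V_3&\text{if }D_{25}<0.
\end{cases}
\]
This is nonzero by Theorem \ref{TheoremInequality}, and we apply Corollary \ref{CorollaryObstruction} again.
\end{proof}

\begin{example}
Consider the orthoscheme with symbol $\{\frac52,\frac52,\frac52,\frac52,\frac52\}$. Its only indefinite conjugate has all $c_j=\cos\frac\pi5$. The eigenvalues of this matrix are $1-2\cos\frac\pi5\cos\frac{k\pi}7$ for $1\leq k\leq6$, and exactly two of them are negative. The minors $D_{24}$, $D_{35}$ and $D_{25}$ are negative. So this orthoscheme has no Lorentzian conjugate, and it falls under Case 2 of the proof of Theorem \ref{TheoremInequality}.
\end{example}

\subsection{Proofs of the main theorems}
If the reflection group of an orthoscheme is finite, then the orthoscheme is a union of chambers, so it is commensurable with the sphere. The same then holds for all its links. It remains to prove the converse statements.

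\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Conditions (2) and (3) are equivalent by Lemma \ref{LemmaFinite}. If they fail, some $J_\sigma$ is indefinite. For $d=3$ its submatrix on $\{1,2,4\}$ is positive definite, so $J_\sigma$ is Lorentzian. For $d=5$ its submatrix on $\{1,2,4,5\}$ is positive definite, so the signature is $(5,1)$ or $(4,2)$. In each case (1) fails by Proposition \ref{PropositionObstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremFlag}]
We use induction on $d$, the case $d=3$ being contained in Theorem \ref{TheoremMain}. By the induction hypothesis and Lemma \ref{LemmaFinite}, every $J_\sigma$ is positive definite on $[1,d-1]$, and hence on $[1,d-1]\cup\{d+1\}$. Thus it is either positive definite or Lorentzian. The second possibility is excluded by Proposition \ref{PropositionObstruction}, so the group is finite by Lemma \ref{LemmaFinite}.
\end{proof}

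\begin{proof}[Proof of Theorem \ref{TheoremSparse}]
To a rational simplex assign the torsion point $\zeta$ with coordinates $\exp(\sqrt{-1}\,\alpha_{ij})$ in the compact torus $\mathbb T$ of dimension $d(d+1)/2$. Let $U\subset\mathbb T$ be the set of points $(z_{ij})$ for which the matrix with unit diagonal and off-diagonal entries $-\operatorname{Re}z_{ij}$ is the Gram matrix of a compact hyperbolic simplex. This set is open and nonempty. If the simplex is commensurable with the sphere, the Galois orbit of $\zeta$ avoids $U$, by Lemma \ref{LemmaPeriod}(2) and Corollary \ref{CorollaryObstruction}.

Suppose that the theorem is false. Then there is a sequence of such points $\zeta_N$ with the property that every nontrivial character $\chi$ of $\mathbb T$ satisfies $\chi(\zeta_N)\neq1$ for large $N$. Applying this to the powers of $\chi$, we see that the order of $\chi(\zeta_N)$ tends to infinity. The sum of the conjugates of a root of unity is $0$ or $\pm1$, so the mean of $\chi$ over the Galois orbit of $\zeta_N$ tends to zero. By Weyl's criterion the orbits become equidistributed in $\mathbb T$. In particular they meet $U$ for large $N$, which is a contradiction.
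\end{proof}

\end{document}
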